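# How Many Hands Can Clap? Sharp Delay Bounds for Stochastic Asynchronous PALM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how delay affects SAPALM, the asynchronous block proximal-gradient method of Davis, Edmunds and Udell for nonconvex, nonsmooth problems. With $m$ blocks, delay $\tau$, and block and global Lipschitz constants $\overline L$ and $L$, their rate is $O((m\overline L+L\tau\sqrt m)/T)$. We improve it to $O((m\overline L+L\sqrt{m\tau}+L\tau)/T)$ and prove that no constant stepsize does better. When reads are consistent, the middle term disappears and the method is optimal among zero-respecting algorithms, including in its dependence on noise. Inconsistent reads therefore have a provable cost. Our upper bounds also allow unbounded delays and biased noise.

## 1 Introduction

A lock-free method saves the time its workers would spend waiting, and pays by computing with stale data. Adding workers makes the data staler, which eventually forces a smaller stepsize and cancels the gain. We locate this point for problems of the form

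$$\operatorname*{minimize}_{x\in\mathcal H_1\times\cdots\times\mathcal H_m}\quad F(x):=f(x)+\sum_{j=1}^m r_j(x_j). \tag{1}$$

Here the $\mathcal H_j$ are Euclidean spaces, $\nabla f$ is $L$-Lipschitz, each $\nabla_jf$ is $\overline L$-Lipschitz in $x_j$ with $0<\overline L\le L$, and each $r_j$ is proper and lower semicontinuous. No convexity is assumed.

Davis, Edmunds and Udell [1], building on [2, 3], introduced SAPALM for (1). For delays at most $\tau$ and summable noise, their main theorem gives the rate $O(\Lambda_0/T)$, where $\Lambda_0=m\overline L+2L\tau\sqrt m$. For noise variances $O(k^{-\alpha})$ it gives $O((\Lambda_0+m\log T)/T^\alpha)$. This guarantees a linear speedup for $\tau\lesssim\sqrt m\,\overline L/L$.

The scale $\sqrt m$ recurs in other analyses of asynchronous coordinate descent [4–7]. Cheung, Cole and Tao [6, 8] showed that $\sqrt m\,\overline L/L_{\rm res}$ is the right range for convex problems when smoothness is measured by $L_{\rm res}$, the Lipschitz constant of the whole gradient along one coordinate. Delays of order $m$ have been reached for pseudo-contractive fixed-point iterations by Feyzmahdavian and Johansson [9], and for positive definite linear systems in [10] and by Carson and Ma [11]. Those results do not cover nonconvex objectives. For such objectives, [12, 13] relax the assumptions on the delays, but we know of no improvement on $\Lambda_0$ for the class (1).

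**Contributions.** Write $\kappa=L/\overline L$. The rates below have the form $\Lambda/T$.

| Setting | $\Lambda$ | Linear speedup for |
|---|---|---|
| Arbitrary reads, [1] | $m\overline L+2L\tau\sqrt m$ | $\tau\lesssim\sqrt m/\kappa$ |
| Arbitrary reads, Theorem 1(a) | $\Lambda_{\rm inc}:=m\overline L+L\sqrt{m\tau}+L\tau$ | $\tau\lesssim m/\kappa^2$ |
| Consistent reads, or convex $f$ with deterministic delays, Theorem 1(b) | $\Lambda_{\rm con}:=m\overline L+L\tau$ | $\tau\lesssim m/\kappa$ |

The quantity $\Lambda_{\rm con}$ is what synchronous minibatch coordinate descent achieves [14], and Theorem 3 shows that it is optimal. One would like SAPALM to achieve it with arbitrary reads. Theorem 2 shows that it does not, and that $\Lambda_{\rm inc}$ is its exact worst case.

Several ingredients are borrowed. Splitting stale updates into a drift and a martingale, as we do for Theorem 1(a), appears in [11], and estimates of the same kind underlie [9]. Virtual iterates come from [15]. Replacing the maximum delay by the number of workers through delay-adaptive stepsizes comes from [16, 17]. Constant stepsizes for noisy proximal steps with nonconvex regularizers appear in [18]. Theorem 3 uses the hard function of [19, 20] and the delay argument of [21]. The main new ingredients are a virtual iterate that works with discontinuous proximal maps, and the counterexample behind Theorem 2.

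**Notation.** Let $r=\sum_jr_j$. We assume that $\Delta_0:=F(x^0)-\inf F$ is finite. As in [1], $\operatorname{prox}_{\gamma r}(y)$ is a fixed measurable selection, made block by block, from $\operatorname{argmin}_x\{r(x)+\|x-y\|^2/(2\gamma)\}$. For a random vector $X$, put $\|X\|_{\mathbb E}=(\mathbb E\|X\|^2)^{1/2}$. The letters $c$ and $C$ denote positive absolute constants.

## 2 Algorithm Description

Each worker reads a possibly outdated point, computes one block of a noisy gradient there, and applies a proximal step to that block. We number the updates in the order in which they are written.

> **Algorithm 1 (SAPALM [1], global view).** For $k=0,1,\dots$:
> 1. Read $\hat x^k=(x_1^{k-d_{k,1}},\dots,x_m^{k-d_{k,m}})$.
> 2. Let $w^k=\operatorname{prox}_{\gamma_kr}\big(x^k-\gamma_k(\nabla f(\hat x^k)+\nu^k)\big)$ and $u^k=w^k-x^k$.
> 3. Draw a block $j_k$ and set $x^{k+1}=x^k+U_ku^k$, where $U_k$ is the projection onto block $j_k$.

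Only block $j_k$ of $w^k$ is actually computed.

### 2.1 Assumptions on the Delay, Independence, and Noise

**Assumption 1 (Bounded concurrency).** There are deterministic start times $0\le s_k\le k$ with $0\le d_{k,j}\le\tau_k:=k-s_k$. Every integer belongs to at most $\tau$ of the windows $J_k=\{s_k,\dots,k-1\}$.

Delays bounded by $\tau$ satisfy this with $s_k=\max\{k-\tau,0\}$. So does a fixed schedule of $\tau+1$ workers, however slow some of them are. Counting the elements of the windows gives

$$\sum_{k<T}\tau_k\le\tau T. \tag{2}$$

**Assumption 2 (Independence).** There is a filtration $(\mathcal F_k)$ such that $x^k,d_k,\nu^k$ are $\mathcal F_k$-measurable, while $j_k$ is $\mathcal F_{k+1}$-measurable, uniformly distributed, and independent of $\mathcal F_k$.

**Assumption 3 (Noise).** The numbers $\sigma_k^2:=\mathbb E\|\nu^k\|^2$ are finite. The noise may be biased.

### 2.2 Consistent Reads

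We call the reads *consistent* if $\hat x^k=x^{s_k}$ and $\nu^k$ is $\mathcal F_{s_k}$-measurable. This describes a parameter server, or a shared memory with snapshots. It includes stochastic gradients evaluated at the read point, since all samples can be placed in $\mathcal F_0$.

## 3 Convergence Theorems

**Measuring convergence.** We use the stationarity measure of [1],

$$S_k=\mathbb E\big\|\gamma_k^{-1}u^k+\nu^k\big\|^2 .$$

When $r\equiv0$, it equals $\mathbb E\|\nabla f(\hat x^k)\|^2$.

**Theorem 1 (Convergence rates).** *Suppose Assumptions 1–3 hold, and define $M_k$ and $\Lambda$ in one of the following ways.*

*(a) In general, let $M_k=\overline L+L(\tau_k+\tau)/m+2L\sqrt{\tau/m}$ and $\Lambda=\Lambda_{\rm inc}$.*

*(b) If the reads are consistent, or if $f$ is convex and the $d_k$ are deterministic, let $M_k=40\big(\overline L+L(\tau_k+\tau)/m\big)$ and $\Lambda=\Lambda_{\rm con}$.*

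*Then, for deterministic stepsizes $0<\gamma_k\le1/(2M_k)$ and all $T\ge1$,*

$$\sum_{k<T}\gamma_kS_k\le8m\Delta_0+10\sum_{k<T}\gamma_k\sigma_k^2. \tag{3}$$

*In particular, if $\gamma_k=1/(2M_k)$ and $P_T(k)\propto\gamma_k$ on $\{0,\dots,T-1\}$, then*

$$\min_{k<T}S_k\le\mathbb E_{k\sim P_T}[S_k]\le\frac{C\Lambda\Delta_0}{T}+10\,\mathbb E_{k\sim P_T}[\sigma_k^2]. \tag{4}$$

*If all $\tau_k\le\tau$, then (4) also holds for the constant stepsize obtained by replacing $\tau_k$ with $\tau$.*

With bounded delays, summable noise gives the rate $O(\Lambda/T)$. Variances $O(k^{-\alpha})$ with $0<\alpha<1$ give $O(\Lambda/T+T^{-\alpha})$. The logarithm of [1] is gone, and the delay no longer affects the leading term.

We can also bound the limiting subdifferential $\partial F$ directly.

**Corollary 1.** *Under Assumptions 1–3, if all $\tau_k\le\tau$ and $\gamma_k\equiv1/(6L(1+\tau/m))$, then*

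$$\frac1T\sum_{k<T}\mathbb E\operatorname{dist}^2(0,\partial F(w^k))\le\frac CT\Big(L(m+\tau)\Delta_0+\sum_{k<T}\sigma_k^2\Big).$$

**Effects of delay.** Theorem 1(a) squares the range of linear speedup given in [1]. Since $L\le\sqrt m\,L_{\rm res}$, the range $m\overline L/L$ of Theorem 1(b) always contains the range $\sqrt m\,\overline L/L_{\rm res}$. The two agree on the example of [8]. The next theorem shows that our ranges for arbitrary and for consistent reads cannot be enlarged.

**Theorem 2 (Sharpness for SAPALM).** *Let $m\ge2000$, $\tau\ge9$ and $0<\overline L\le L$. Take $\Lambda=\Lambda_{\rm inc}$ if arbitrary reads are allowed, and $\Lambda=\Lambda_{\rm con}$ if they must be consistent. Consider noise-free instances with deterministic delays at most $\tau$, and a constant stepsize $\gamma$.*

*(i) If $\gamma\ge Cm/\Lambda$, some instance has $\inf_kS_k>0$.*

*(ii) For every $\gamma>0$ and all sufficiently large $T$, some instance has $\min_{k<T}S_k\ge c\Lambda\Delta_0/T>0$.*

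### 3.1 Optimality Among Block Gradient Methods

Let $r\equiv0$ and $x^0=0$. At call $k$, an algorithm names a point $x$ and a block, and receives that block of $G(x,\xi_k)$. The $\xi_k$ are IID, $\mathbb EG(x,\xi)=\nabla f(x)$, and $\mathbb E\|G(x,\xi)-\nabla f(x)\|^2\le\sigma^2$. The answer can be used from call $k+\tau+1$ onward.

The algorithm is *zero-respecting* if its queries and its output are supported on coordinates that were nonzero in answers it could use. It may be randomized and may choose blocks adaptively.

**Theorem 3 (Optimal complexity).** *Let $\epsilon^2\le c\overline L\Delta$. Over problems with $\Delta_0\le\Delta$, the number of calls that zero-respecting algorithms need to output $x$ with $\mathbb E\|\nabla f(x)\|^2\le\epsilon^2$ is*

$$\Theta\left(\frac{\Delta}{\epsilon^2}\Big[m\overline L\Big(1+\frac{\sigma^2}{\epsilon^2}\Big)+\tau\min\{L,m\overline L\}\Big]\right).$$

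*Minibatch SAPALM with consistent reads attains this bound.*

## 4 Convergence Analysis

### 4.1 The Asynchronous Descent Lemma

The following inequality takes the place of the Lyapunov function in [1]. It shows that, summed over time, the stale gradients satisfy a descent lemma with constants $M_k$. We prove it in Appendix A.

**Lemma 1.** *In each case of Theorem 1,*

$$\mathbb Ef(x^T)\le f(x^0)+\frac1m\sum_{k<T}\mathbb E\Big[\langle\nabla f(\hat x^k),u^k\rangle+\frac{M_k}2\|u^k\|^2\Big].$$

All expectations here and below are finite. Indeed, $\inf F>-\infty$ gives each $r_j$ a quadratic minorant of curvature $-\overline L$. Since $\gamma_k\le1/(2\overline L)$, the proximal sets are nonempty and grow at most linearly in their argument. By induction, the iterates are square integrable.

### 4.2 Proof of Theorem 1

Comparing $w^k$ with $x^k$ in the proximal problem gives

$$\mathbb E[r(x^{k+1})-r(x^k)]=\frac1m\mathbb E[r(w^k)-r(x^k)]\le-\frac1m\mathbb E\Big[\langle\nabla f(\hat x^k)+\nu^k,u^k\rangle+\frac{\|u^k\|^2}{2\gamma_k}\Big].$$

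Sum over $k$, add Lemma 1, and use $M_k\le1/(2\gamma_k)$. With $v^k=u^k/\gamma_k$, we obtain

$$\sum_{k<T}\gamma_k\,\mathbb E\Big[\tfrac14\|v^k\|^2+\langle\nu^k,v^k\rangle\Big]\le m\Delta_0 .$$

Now (3) follows from the identity

$$\tfrac14\|v\|^2+\langle\nu,v\rangle=\tfrac18\|v+\nu\|^2+\tfrac18\|v+3\nu\|^2-\tfrac54\|\nu\|^2 .$$

By (2), $m\sum_{k<T}M_k\le80\Lambda T$. The Cauchy–Schwarz inequality gives $\sum_{k<T}\gamma_k\ge T^2/(2\sum_{k<T}M_k)$, and (4) follows. The same estimates hold with $\tau$ in place of $\tau_k$. ∎

### 4.3 Proof of Corollary 1

The stepsize $\gamma$ is admissible in Theorem 1(a). Optimality of $w^k$ gives

$$\nabla f(w^k)-\nabla f(\hat x^k)-(v^k+\nu^k)\in\partial F(w^k).$$

Inequality (6) of Appendix A and Minkowski's inequality give

$$L^2\sum_{k<T}\mathbb E\|w^k-\hat x^k\|^2\le L^2\gamma^2\big(1+\sqrt{\tau/m}+\tau/m\big)^2\sum_{k<T}\mathbb E\|v^k\|^2\le\sum_{k<T}\mathbb E\|v^k\|^2 .$$

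Finally, use $\mathbb E\|v^k\|^2\le2S_k+2\sigma_k^2$ and (3). ∎

## 5 Lower Bounds

### 5.1 Proof of Theorem 2

The term $L\sqrt{m\tau}$ comes from the following example, constructed in Appendix B.

**Lemma 2.** *There is an absolute constant $C_1$ with the following property. For every even $n\ge2$, every $m\ge1000n$ and every $\epsilon>0$, there is a noise-free instance with $L\le C_1\sqrt{m/n}$, $\overline L\le\epsilon$, and deterministic delays at most $2n$, on which SAPALM with $\gamma=1/2$ fails. Specifically, with probability at least $1/2$, $F(x^k)\to\infty$ and $\|u^k\|\ge1/10$ for all $k$.*

For (i), taking $C$ large puts us in one of three cases.

*Case 1: $\gamma\overline L>2$.* Take $f=\overline L\|x\|^2/2$, $r=0$, $x^0\neq0$, and no delay. Then $\|x^k\|$ never decreases.

*Case 2: $\gamma L\tau/m>8$.* We adapt the example of [8]. Take scalar blocks and $\lambda=L/m$, and let

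$$f(x)=\tfrac\lambda2\Big[\big(\textstyle\sum_jx_j\big)^2-\|x\|^2\Big],\qquad r_j(x_j)=\tfrac\lambda2x_j^2 .$$

Then $F\ge0$, $\nabla f$ is $L$-Lipschitz, and $\nabla_jf$ does not depend on $x_j$. Start from $x^0=(1,\dots,1)$ and use consistent reads with $s_k=\tau\lfloor k/\tau\rfloor$. By symmetry, $\mu_k=\mathbb Ex_j^k$ does not depend on $j$, and

$$\mu_{k+1}=\mu_k-\beta\big(\mu_k+(m-1)\mu_{s_k}\big),\qquad\beta=\frac{\gamma\lambda}{m(1+\gamma\lambda)}.$$

Hence every $\tau$ steps multiply $\mu_{s_k}$ by $1-\theta$, where

$$\theta=m\big(1-(1-\beta)^\tau\big)\ge\tfrac m2\min\{1,\beta\tau\}\ge\min\{m/2,\ \tau/4,\ \gamma\lambda\tau/4\}>2 .$$

So $|\mathbb Eu_j^k|=m^2\beta(1-\beta)^{k-s_k}|\mu_{s_k}|$ is bounded away from zero.

*Case 3: reads are arbitrary, $\tau\le m$, and $\gamma L\sqrt{\tau/m}\ge C/3$.* Let $n$ be the largest even integer not exceeding $\min\{\tau/2,m/1000\}$, so that $n\ge\tau/2000$. Apply Lemma 2 with $\epsilon=2\gamma\overline L$, and divide $f$ and $r$ by $2\gamma$. With stepsize $\gamma$, the iterates are unchanged. For large $C$, the Lipschitz constants are at most $L$ and $\overline L$.

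For (ii), part (i) covers $\gamma\ge Cm/\Lambda$. For smaller $\gamma$ and $T\ge m$, take scalar blocks and $f(x)=x_1$. Let $r$ be the indicator of $\{x_1\ge0\}$, and let $x_1^0=\Delta_0=3\gamma T/m$. With probability at least $1/2$, block 1 is selected at most $2T/m$ times in $T$ steps, and then $u_1^k=-\gamma$ throughout. Thus $S_k\ge1/2=m\Delta_0/(6\gamma T)$ for all $k<T$. ∎

### 5.2 Proof of Theorem 3

*Upper bound.* Spend $K=1+\lceil20\sigma^2/\epsilon^2\rceil$ consecutive calls on each update, so that $\sigma_k^2\le\epsilon^2/20$.

If $L\le m\overline L$, use consistent reads with a delay of $\lceil\tau/K\rceil$ updates, and output $\hat x^k$ for a uniformly random $k<T$. By Theorem 1(b), the number of calls is

$$O\big(K(m\overline L+L\lceil\tau/K\rceil)\Delta/\epsilon^2\big)=O\big((Km\overline L+L\tau)\Delta/\epsilon^2\big).$$

If $L>m\overline L$, wait for $\tau$ calls after each update. This removes the delay and costs $O((K+\tau)m\overline L\Delta/\epsilon^2)$ calls.

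*Lower bound.* Let $\operatorname{prog}(x)$ be the last index at which $x$ is nonzero, with $\operatorname{prog}(0)=0$. Rescaling [20, Lemma 2] gives, for all $\ell,e>0$ and $n\ge1$, a function $\psi_{\ell,e}:\mathbb R^n\to\mathbb R$ such that:

- $\nabla\psi_{\ell,e}$ is $\ell$-Lipschitz and $\|\nabla\psi_{\ell,e}\|_\infty\le23e$;
- $\psi_{\ell,e}(0)-\inf\psi_{\ell,e}\le1824ne^2/\ell$;
- $\operatorname{prog}(\nabla\psi_{\ell,e}(x))\le\operatorname{prog}(x)+1$;
- $\|\nabla\psi_{\ell,e}(x)\|>e$ whenever $x_n=0$.

First take $f(x)=\sum_j\psi_{\overline L,\,2\epsilon/\sqrt m}(x_j)$ with $n=\lfloor\overline L\Delta/(7296\epsilon^2)\rfloor\ge2$. In each block, let the oracle multiply gradient entry $\operatorname{prog}(x_j)+1$ by $\xi/p$, where $\xi$ is Bernoulli($p$) and $1/p=1+\sigma^2/(2116\epsilon^2)$. The variance is at most $\sigma^2$.

A call advances the last revealed index of one block by at most one, and only if $\xi=1$. After at most $mn/(2p)$ calls, the expected number of blocks whose index $n$ is unrevealed is therefore at least $m/2$. So $\mathbb E\|\nabla f(x)\|^2\ge2\epsilon^2$ at the output.

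Next let $\ell=\min\{L,m\overline L\}$, and take $f(x)=\psi_{\ell,2\epsilon}(m^{-1/2}\sum_jx_j)$ with $n=\lfloor\ell\Delta/(7296\epsilon^2)\rfloor$ and exact gradients. The block Lipschitz constants are at most $\ell/m\le\overline L$. By induction, the answer to call $k$ has progress at most $1+\lfloor k/(\tau+1)\rfloor$. So more than $(\tau+1)(n-1)$ calls are needed. The larger of the two bounds proves the theorem. ∎

## 6 Discussion

**Independence.** Like [1], we assume that the selected block is independent of the point that was read. The analyses [6, 12] avoid this assumption, and we do not know the sharp rate for (1) without it.

**Convex regularizers.** Lemma 2 uses nonconvex regularizers. Whether convex regularizers, or $r\equiv0$, permit the rate $\Lambda_{\rm con}/T$ for nonconvex $f$ and arbitrary reads remains open.

**Scope of the lower bounds.** Theorem 2 concerns constant stepsizes, and Theorem 3 concerns zero-respecting algorithms. The constants in Lemma 2 are very large, so it identifies the correct scaling but not a practical threshold.

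## 7 Conclusion

On nonconvex, nonsmooth problems, SAPALM achieves a linear speedup up to delays of order $m/\kappa^2$ with arbitrary reads, and of order $m/\kappa$ with consistent reads. Both ranges are sharp. With consistent reads, the method also attains the optimal oracle complexity for zero-respecting block gradient algorithms.

## Appendix A: Proof of Lemma 1

All update indices in this appendix are less than $T$. Put

$$N_k=\|u^k\|_{\mathbb E},\qquad N^2=\sum_kN_k^2,\qquad\alpha_k=\frac1m\sum_{l\in J_k}N_l,\qquad\beta_k^2=\frac1m\sum_{l\in J_k}N_l^2 .$$

Assumption 1, the inequality $2N_kN_l\le N_k^2+N_l^2$, and Cauchy–Schwarz give

$$\sum_kN_k\alpha_k\le\sum_k\frac{\tau_k+\tau}{2m}N_k^2,\qquad\sum_kN_k\beta_k\le\sqrt{\tau/m}\,N^2. \tag{5}$$

### A.1 Arbitrary Reads

Let $|u|\in\mathbb R^m$ be the vector of block norms of $u$, and let $U_l$ act on $\mathbb R^m$ as the projection onto coordinate $j_l$. Whatever the delays are, we have entrywise

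$$|x^k-\hat x^k|\le\sum_{l\in J_k}U_l|u^l|=\frac1m\sum_{l\in J_k}|u^l|+\sum_{l\in J_k}\Big(U_l-\frac1m\Big)|u^l| .$$

The last sum consists of martingale differences with second moments at most $N_l^2/m$. Therefore

$$\|x^k-\hat x^k\|_{\mathbb E}\le\alpha_k+\beta_k. \tag{6}$$

Block smoothness gives

$$\mathbb E[f(x^{k+1})-f(x^k)]\le\frac1m\Big(\mathbb E\langle\nabla f(\hat x^k),u^k\rangle+\frac{\overline L}2N_k^2+N_k\|\nabla f(x^k)-\nabla f(\hat x^k)\|_{\mathbb E}\Big). \tag{7}$$

Summing and using (5) and (6) proves case (a). This also proves case (b) if $\tau=0$ or $m=1$, so from now on assume $\tau\ge1$ and $m\ge2$.

The remaining cases use the fact that a centered block step costs very little.

**Lemma 3.** *If $U$ projects onto a uniformly random block, then for all $y$ and $a$,*

$$\mathbb Ef\big(y+(U-\tfrac1m)a\big)\le f(y)+\frac{\overline L+L/m}{2m}\|a\|^2 .$$

*Proof.* Let $y'=y-a/m$. Block smoothness bounds the left side by $f(y')+\langle\nabla f(y'),a/m\rangle+\overline L\|a\|^2/(2m)$. Global smoothness bounds the first two terms by $f(y)+L\|a\|^2/(2m^2)$. ∎

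### A.2 Convex Loss and Deterministic Delays

Fix $k$, write $s=s_k$, and let $D(v)=f(x^s+v)-f(x^s)-\langle\nabla f(x^s),v\rangle$. Convexity and smoothness give $\|\nabla D(v)\|^2\le2LD(v)$.

Since $d_k$ is deterministic, $\hat x^k-x^s=\sum_{l\in J_k}U_l\Pi_lu^l$, where $\Pi_l$ is the deterministic projection onto the blocks $j$ with $l<k-d_{k,j}$. Let $V=\sum_{l\in J_k}(U_l-\frac1m)\Pi_lu^l$, so that $\|\hat x^k-x^s-V\|_{\mathbb E}\le\alpha_k$.

Applying Lemma 3 to $D$, conditionally on each $\mathcal F_l$ in turn, gives $\mathbb ED(V)\le\frac12(\overline L+L/m)\beta_k^2$. Hence

$$\|\nabla f(\hat x^k)-\nabla f(x^s)\|_{\mathbb E}\le L\alpha_k+\sqrt{L(\overline L+L/m)}\,\beta_k .$$

The same bound holds with $x^k$ in place of $\hat x^k$. Insert both bounds in (7), and use (5) together with

$$2\sqrt{L(\overline L+L/m)\tau/m}\le\overline L+2L\tau/m .$$

This proves the lemma with the constant $3\overline L+6L(\tau_k+\tau)/m\le M_k$.

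### A.3 Consistent Reads

We add to the iterate a prediction of each pending update. An update can change if its block is overwritten while it is pending, so we discount the prediction by the probability that this does not happen.

**Step 1: predictions.** Let $q=1-1/m$, and define the blockwise map

$$\phi_k(x)=\operatorname{prox}_{\gamma_kr}\big(x-\gamma_k(\nabla f(x^{s_k})+\nu^k)\big)-x .$$

This map is known at time $s_k$, and $\phi_k(x^k)=u^k$. Define the $\mathcal F_t$-measurable vectors

$$y_k^t=q^{k-t}\phi_k(x^t)\quad(s_k\le t\le k),\qquad z_k^t=q^{k-t-1}\phi_k(w^t)\quad(t\in J_k).$$

For $t\in J_k$ we have $\phi_k(x^{t+1})=(I-U_t)\phi_k(x^t)+U_t\phi_k(w^t)$. This has two consequences. First,

$$y_k^{t+1}-y_k^t=\tfrac1mz_k^t+\big(U_t-\tfrac1m\big)\big(z_k^t-y_k^t/q\big). \tag{8}$$

Second, $\mathbb E\|\phi_k(x^{t+1})\|^2=q\,\mathbb E\|\phi_k(x^t)\|^2+\frac1m\mathbb E\|\phi_k(w^t)\|^2$. Iterating this identity up to time $k$ gives

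$$\|y_k^t\|_{\mathbb E}\le q^{(k-t)/2}N_k,\qquad\sum_{t\in J_k}q^{-(k-t-1)}\|z_k^t\|_{\mathbb E}^2\le mN_k^2. \tag{9}$$

Put $Y^t=\frac1{mq}\sum_{k:\,t\in J_k}y_k^t$ and $Z^t=\frac1m\sum_{k:\,t\in J_k}z_k^t$. By (9), Cauchy–Schwarz and $\sum_{i\ge0}q^i=m$,

$$\sum_{t\in J_k}\|z_k^t\|_{\mathbb E}\le\sqrt{m\min\{m,\tau_k\}}\,N_k,\qquad\sum_t\|Z^t\|_{\mathbb E}^2\le N^2. \tag{10}$$

Also $\sum_{i\ge1}q^{i/2-1}/m=1+q^{-1/2}\le1+\sqrt2$. So (9) and Young's convolution inequality give

$$\sum_t\|Y^t\|_{\mathbb E}^2\le(1+\sqrt2)^2N^2 .$$

**Step 2: the virtual iterate.** Define

$$\tilde x^t=x^t+\frac1m\sum_{k:\,s_k<t\le k}y_k^t .$$

Then $\tilde x^0=x^0$ and $\tilde x^T=x^T$. By (8) and $y_t^t=u^t$,

$$\tilde x^{t+1}=\tilde x^t+b^t+\big(U_t-\tfrac1m\big)a^t,\qquad a^t=u^t+Z^t-Y^t,\qquad b^t=\frac1m\sum_{k:\,s_k=t}y_k^t+\frac{Z^t}m .$$

Both $a^t$ and $b^t$ are $\mathcal F_t$-measurable, and $\sum_t\|a^t\|_{\mathbb E}^2\le(3+\sqrt2)^2N^2\le20N^2$.

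Write $l\sim k$ if the intervals $[s_l,l]$ and $[s_k,k]$ meet. Let $n_k\le\tau_k+\tau+1$ be the number of such $l$. Updates with a common start time all meet, so (9) and (10) give

$$\sum_t\|b^t\|_{\mathbb E}^2\le\frac2{m^2}\sum_k(n_k+1)N_k^2 .$$

Apply Lemma 3 at $\tilde x^t+b^t$, then global smoothness at $\tilde x^t$, and sum over $t$:

$$\mathbb Ef(x^T)-f(x^0)\le\sum_t\mathbb E\langle\nabla f(\tilde x^t),b^t\rangle+\frac1m\sum_k\Big(10\overline L+\frac{L(n_k+11)}m\Big)N_k^2. \tag{11}$$

**Step 3: the linear term.** The vector $\nabla f(x^{s_k})$ is $\mathcal F_{s_k}$-measurable, and the last term of (8) has conditional mean zero. Hence

$$\mathbb E\langle\nabla f(x^{s_k}),u^k\rangle=\mathbb E\Big\langle\nabla f(x^{s_k}),\ y_k^{s_k}+\frac1m\sum_{t\in J_k}z_k^t\Big\rangle .$$

It follows that the first sum in (11) exceeds $\frac1m\sum_k\mathbb E\langle\nabla f(x^{s_k}),u^k\rangle$ by at most

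$$\mathcal E:=\frac Lm\sum_k\Big(\|\tilde x^{s_k}-x^{s_k}\|_{\mathbb E}N_k+\frac1m\sum_{t\in J_k}\|\tilde x^t-x^{s_k}\|_{\mathbb E}\|z_k^t\|_{\mathbb E}\Big).$$

Let $A_k=\sum_{l\sim k}N_l$ and $B_k^2=\sum_{l\sim k}N_l^2$. For $s_k\le t\le k$, the difference $\tilde x^t-x^{s_k}$ consists of the updates $l\in[s_k,t)$ and the predictions for updates $l$ with $s_l<t\le l$. These indices are distinct, and all satisfy $l\sim k$. By (9) and the argument for (6),

$$\|\tilde x^{s_k}-x^{s_k}\|_{\mathbb E}\le\frac{A_k}m,\qquad\|\tilde x^t-x^{s_k}\|_{\mathbb E}\le\frac{A_k}m+\frac{B_k}{\sqrt m}.$$

Symmetry of $\sim$ gives $\sum_kA_kN_k\le\sum_kn_kN_k^2$ and $\sum_kB_k^2=\sum_kn_kN_k^2$. Using (10) and $\tau_k\le n_k$, we get

$$\mathcal E\le\frac L{m^2}\sum_k\big(2A_k+\sqrt{\tau_k}\,B_k\big)N_k\le\frac{3L}{m^2}\sum_kn_kN_k^2 .$$

Finally, $10\overline L+L(4n_k+11)/m\le M_k/2$ because $\tau\ge1$. Substituting in (11) completes the proof. ∎

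## Appendix B: Proof of Lemma 2

Block 1, the *hub*, descends a ladder. The other blocks, the *leaves*, can penalize the rungs of one parity below a certain height. Just after the hub steps, leaves with fresh reads penalize one parity, and leaves with stale reads penalize the other. The hub can then avoid the penalty only by jumping far up the ladder.

### B.1 The Instance

Set

$$\eta=\tfrac1{10},\qquad R=2900,\qquad H=32(R+4)^2,\qquad Q=200H(R+4).$$

Let $e_b$, for $b\in\mathbb Z/Q\mathbb Z$, be the standard basis of $\mathbb R^Q$.

**Regularizers.** The hub lives in $\mathbb R\times\mathbb R^Q$. It is at *position* $z\in\{0,1,2,\dots\}$ when $x_1=\sqrt n\,(z,\eta e_z)$, and there $r_1=\frac52nz$.

Each leaf lives in $\mathbb R^Q$. It is *idle* when $x_j=0$, and there $r_j=0$. It is *active with label* $b_j=b$ when $x_j=\eta e_b$, and there $r_j=-\eta^2$.

Elsewhere the regularizers equal $+\infty$. Their domains are closed and discrete, so they are lower semicontinuous.

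**Loss.** Define the $Q\times Q$ matrix

$$W(z,b)=3\eta^2\,\mathbf 1[z\not\equiv b\ (\mathrm{mod}\ Q)]+H\,\mathbf 1[z-b\text{ odd}]\,\frac{(z-b-R)\bmod Q}{Q}.$$

With $x_1'$ denoting the $\mathbb R^Q$ component of $x_1$, let

$$f_0(x)=\frac1{\eta^2\sqrt n}\sum_{j\ge2}\langle x_1',Wx_j\rangle .$$

On $\operatorname{dom}r$, $f_0$ is the sum of $W(z,b_j)$ over the active leaves. Its block Lipschitz constants are zero, and its global constant is at most $\eta^{-2}\|W\|\sqrt{m/n}$.

We add a small term to break ties. Let $n_{\rm odd}$ and $n_{\rm even}$ count the leaves with odd and even labels. Call a point $p\in\operatorname{dom}r$ with hub position $z$ *open* if either

- $z\equiv-1\pmod{200}$ and $n_{\rm odd}<n$; or
- $z\equiv0\pmod{200}$, $n_{\rm odd}\ge n/4$ and $n_{\rm even}<n$.

Set $v_1(p)=0$. For $j\ge2$, set $v_j(p)=-e_z$ if $p$ is open, and $v_j(p)=e_z$ otherwise. Let $\chi$ be smooth, equal to 1 near the origin, and supported in the ball of radius $\eta/3$. Define

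$$f(x)=f_0(x)+\delta\sum_{p\in\operatorname{dom}r}\chi(x-p)\,\langle v(p),x-p\rangle .$$

The summands have disjoint supports and uniformly bounded Hessians. So for sufficiently small $\delta\in(0,\eta)$, the Lipschitz bounds of the lemma hold. On $\operatorname{dom}r$ we have $\nabla f=\nabla f_0+\delta v$ and

$$F\ge\tfrac52nz-m\eta^2. \tag{12}$$

**Delays.** At odd steps the hub is read as $x_1^{\max\{k-2n,0\}}$. All other reads are current. Initially all leaves are idle and the hub is at position $200i_0$, with $i_0$ large.

### B.2 Single Updates

Since $\gamma=1/2$, the selected block minimizes $r_j(y)+\langle\nabla_jf(\hat x^k),y\rangle+\|y-x_j^k\|^2$. Let $\hat z$ be the hub position in $\hat x^k$.

**(L)** *A selected leaf ends with label $\hat z$ if it already has that label or if $\hat x^k$ is open. Otherwise it ends idle.*

To check this, first ignore $\delta$. For an idle leaf, staying idle and taking label $\hat z$ both cost $0$, and the other options cost at least $3\eta^2$. For a leaf with a label different from $\hat z$, those two options both cost $\eta^2$, and the others cost at least $2\eta^2$. For a leaf with label $\hat z$, staying costs $-\eta^2$, and the others cost at least $\eta^2$. The $\delta$ term breaks the ties as stated.

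Consequently $n_{\rm odd},n_{\rm even}\le n$ at all times, and every label is $0$ or $-1$ modulo 200.

A selected hub at position $z\ge2$ moves to a minimizer $z'\ge0$ of $h(z'-z)+\Pi(z')+\varepsilon(z')$, where

$$h(s)=s^2+\tfrac52s,\qquad\Pi(z')=\frac Hn\sum_{j:\ z'-b_j\text{ odd}}\frac{(z'-b_j-R)\bmod Q}Q .$$

The remainder $\varepsilon(z')$ collects the terms in $\eta^2$ and lies in $[0,8\eta^2]=[0,0.08]$. If $y-z'$ is even and $0<y-z'\le R+4$, then

$$\Pi(y)-\Pi(z')=\theta-\frac Hn\,\#\{j:\ z'-b_j\text{ odd, and }(z',y]\text{ meets }b_j+R+Q\mathbb Z\} \tag{13}$$

for some $\theta\in[0,0.005]$. We draw four conclusions.

**(H1)** *The new position is $z-1$, $z-2$, or a position at least $z$ that is $100$ or $101$ modulo $200$.*

If $s=z'-z\le-3$, then $h(s)-h(s+2)\ge3$, so $z'+2$ is better than $z'$ by (13). If $s\ge0$, then $h(s)-h(s-2)\ge1$. So $z'-2$ is better unless $z'\equiv b_j+R+1\pmod Q$ for some $j$.

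**(H2)** *If at most $n/(4H)$ leaves are active, the new position is $z-1$.*

Here $\Pi\le1/4$, while $h(-1)=-3/2$ and $h(s)\ge-1$ for every other integer $s$.

**(H3)** *Suppose $z=b-1$ with $b\equiv0\pmod{200}$, and at least $n/16$ leaves carry each of the labels $b$ and $b-1$. Then the new position is at least $b+R$.*

Given $z'\in[b-3,b+R-2]$, choose $y\in\{b+R,b+R+1\}$ of the same parity. By (13), the cost of $y$ exceeds that of $z'$ by at most $h(R+2)+2-H/16<0$. The remaining positions below $b+R$ are excluded by (H1).

**(H4)** *Whenever $z\ge2$, we have $\|u^k\|\ge\eta$.*

If labels of both parities are present, some leaf has a label other than $\hat z$, and (L) would move it. Otherwise $\Pi$ vanishes at $z-1$ or at $z-2$, and that position is better for the hub than $z$.

### B.3 The Hub Drifts Upward

Let $z^t$ be the hub's position at time $t$. Call $\{200i-1,200i\}$ *gate* $i$. An *entry* is a time when the hub moves into a gate from outside all gates, and we count time 0 as an entry.

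An entry at time $t$ is *good* if the following hold:

- $z^t\equiv0\pmod{200}$;
- at most $n/(4H)$ leaves are active;
- $z^{t-2n},\dots,z^{t-1}$ lie outside all gates.

By (H1), the gate index falls by at most one between consecutive entries. In Steps 1 and 2 we stay away from the bottom of the ladder, and Step 3 justifies this.

**Step 1.** *Given the history at any entry, another entry occurs almost surely, and it is good with probability at least $0.99$.*

By (H1), the hub leaves its gate within two selections, say at time $t_1$. Its residue modulo 200 is then $100$, $101$, $197$ or $198$. During its next 49 selections the residue stays in $[2,198]$.

From time $t_1+2n$ until the next entry, every read shows the hub outside the gates. By (L), every leaf selected in that period ends idle. Together with (H2), this shows that another entry occurs almost surely.

With probability at least $1-2n/m\ge0.998$, the hub is not selected in the $2n$ steps starting at $t_1$. After those steps, each of the at most $2n$ active leaves survives 49 selections of the hub with probability $2^{-49}$. By Markov's inequality, more than $n/(4H)$ survive with probability at most $8H\cdot2^{-49}<0.001$. Otherwise (H2) makes the hub descend one rung at a time, and the next entry is good.

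**Step 2.** *Given the history at a good entry into gate $i$, the next entry has index at least $i+14$ with probability at least $0.3$.*

Let the entry occur at time $t$, and put $b=200i$. While the hub stays at $b$, no read point is open. By (H2), its next move is to $b-1$, where it arrives at some time $t'$.

Consider the window of $2n$ steps starting at $t'$. Call a step a *collision* if it selects an active leaf. Let $E$ be the event that $t'\ge t+2n$, the hub is not selected in the window, and the window contains at most $n/10$ collisions. The expected number of collisions is at most $4n^2/m$, so

$$\mathbb P(E)\ge1-\frac{2n}m-\frac{2n}m-\frac{40n}m\ge0.95 .$$

On $E$, the even steps of the window read $b-1$, and the odd steps read $b$. Each half of the window has $n/2$ steps of each kind. Only a collision can lower $n_{\rm odd}$ or $n_{\rm even}$, and by at most one.

An even step without a collision creates a label $b-1$ unless $n_{\rm odd}=n$. Hence $n_{\rm odd}\ge n/2-2n/10=0.3n$ throughout the second half of the window and at its end. Each odd step of that half without a collision therefore creates a label $b$ unless $n_{\rm even}=n$. So $n_{\rm even}\ge0.3n$ at the end.

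At most $n/(4H)$ active leaves have labels other than $b$ and $b-1$. Thus each of these two labels is carried by at least $n/4$ leaves.

From then until the hub is next selected, every read shows $b-1$. The leaves labeled $b-1$ keep their label. Each leaf labeled $b$ remains unselected with probability $1/2$, so at least a quarter of them remain with probability at least $1/3$. In that case (H3) sends the hub to a position at least $b+2900$, and the next entry has index at least $i+14$. The total probability is at least $0.95/3>0.3$.

**Step 3.** Let $I_l$ be the gate index at entry $l$. As long as $I_{2l}\ge3$, the hub stays at positions at least 199 until entry $2l+2$, so Steps 1 and 2 apply. They show that $I_{2l+2}-I_{2l}\ge-2$ always, and that $I_{2l+2}-I_{2l}\ge13$ with conditional probability at least $1/5$.

Hence $(I_{2l})$ stochastically dominates a random walk with increments $13$ and $-2$, taken with probabilities $1/5$ and $4/5$, until that walk first drops below 3. The mean increment is $1$. For large $i_0$, with probability at least $1/2$, the walk never drops below 3 and tends to infinity.

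On that event, $z^k\ge2$ for all $k$ and $z^k\to\infty$. Now (12) gives $F(x^k)\to\infty$, and (H4) gives $\|u^k\|\ge1/10$ for all $k$. ∎
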